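# Elephant random walks on trees and negatively curved groups: speed, fluctuations and the critical memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the elephant random walk on every Cayley tree of degree $d\ge3$, for every memory parameter $p<1$. This settles two open problems of Mukherjee. The phase transition occurs at $p=(3d+1)/(4d)$, not at the expected value $(d+1)/(2d)$. Above it, the limit is an explicit quadratic form in the limit of a Pólya urn. More generally, on every finitely generated acylindrically hyperbolic group, we prove that the walk has the speed of simple random walk and satisfies a central limit theorem with an explicit random centring. On non-elementary hyperbolic groups we obtain the complete phase diagram. The method also applies to reinforced products of random matrices.

## 1. Introduction

### The model

Let $G$ be a group generated by a finite set $S$ of size $d$. Let $\mathcal M$ be the set of probability vectors on $S$, and $\mathcal M^\circ$ the subset of those with full support. Write $\mathbf e_s$ for the point mass at $s$, $u$ for the uniform vector, and $H=\{x\in\mathbb R^S:\sum_s x_s=0\}$.

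Fix $\mu\in\mathcal M^\circ$ and $a\in(-1,1)$ such that $a\mathbf e_s+(1-a)\mu\in\mathcal M$ for all $s$. Let $g_1$ have law $\mu$. Given $\mathcal F_n=\sigma(g_1,\dots,g_n)$, recall a uniform index $i\le n$ and draw $g_{n+1}$ from $a\mathbf e_{g_i}+(1-a)\mu$. The walk is $w_n=g_1\cdots g_n$. The conditional law of $g_{n+1}$ given $\mathcal F_n$ is
$$\mu_n=\mu+\frac{a}{n}Y_n,\qquad Y_n=\sum_{i\le n}(\mathbf e_{g_i}-\mu),\qquad \mu_0=\mu.$$
For $a>1/2$, the classical urn limit $W=\lim n^{-a}Y_n\in H$ exists almost surely (see Section 4).

For $a\ge0$ this is the step-reinforced random walk. The *elephant random walk* (ERW) with memory $p\in[0,1)$ is the case
$$S=S^{-1},\qquad \mu=u,\qquad a=\frac{dp-1}{d-1}.$$
It repeats the recalled step with probability $p$, and otherwise takes a uniformly chosen different step. Mukherjee [10] introduced it on groups. He multiplies on the left, which gives the same law for the word lengths $|w_n|$, as one sees by inverting all steps.

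### Previous results

The Cayley graph of $\mathbb Z^{*d_1}*\mathbb Z_2^{*d_2}$ is the tree of degree $d=2d_1+d_2$. For $d\ge3$, Mukherjee [10] proved that $|w_n|/n\to(d-2)/d$ almost surely. For a range of $m$ containing $[1,2]$, he bounded the $L^m$ error by $O(r_n^{-1})$, where
$$r_n=\sqrt n\quad(a<\tfrac12),\qquad r_n=\sqrt{n/\log n}\quad(a=\tfrac12),\qquad r_n=n^{1-a}\quad(a>\tfrac12).$$
He also proved a matching lower bound for $p$ near $1/d$, and a central limit theorem after subtracting a path-dependent term whose asymptotics were left open. His simulations suggested that $r_n$ is sharp, with a transition at $a=1/2$, that is, at $p=(d+1)/(2d)$. He asked:

* **Open problem 2.1.** Is $\mathbb E\big||w_n|/n-\frac{d-2}{d}\big|^m\asymp r_n^{-m}$ for all $m\ge1$?
* **Open problem 2.3.** Prove that $r_n\big(|w_n|/n-\frac{d-2}{d}\big)$ converges in law, and describe the limits.

Peres and Qin [15] solved his Open problem 2.2. They proved exponential decay of transition probabilities, and $\liminf|w_n|/n>0$, on every nonamenable Cayley graph. Mukherjee and Talukdar [11] treated $\mathbb Z_2*\mathbb Z_2$. To my knowledge, Problems 2.1 and 2.3 have remained open, and on general hyperbolic groups even the existence of the speed was unknown.

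### Results

We write $\Rightarrow$ for convergence in law of a sequence that is bounded in every $L^m$, so that all moments converge too. Let $\mathcal N$ be a standard Gaussian variable, independent of $W$ whenever $W$ is defined.

**Theorem 1 (trees).** *Consider the ERW on $\mathbb Z^{*d_1}*\mathbb Z_2^{*d_2}$ with $d\ge3$. Put $\Phi_n=|w_n|-\frac{d-2}{d}n$, $\sigma^2=4(d-1)/d^2$ and $p_*=(3d+1)/(4d)$. For $x\in H$, put $x_s^\pm=(x_s\pm x_{s^{-1}})/2$ and*
$$Q(x)=\frac{2(d-1)}{d-2}\sum_s(x_s^-)^2-\frac{2(d-1)(d-2)}{(d-1)^2+1}\sum_s(x_s^+)^2.$$

1. *If $p<p_*$, then $\Phi_n/\sqrt n\Rightarrow\sigma\mathcal N$.*
2. *If $p=p_*$, then $\Phi_n/\sqrt n\Rightarrow\sigma\mathcal N+\frac98Q(W)$.*
3. *If $p>p_*$, then $\Phi_n/n^{2a-1}\to\frac{a^2}{2a-1}Q(W)$ almost surely and in every $L^m$. The limit is almost surely nonzero.*

*For fixed $d$ and $p\ge p_*$, different values of $d_1$ give different limit laws.*

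Consequently, for every $m\ge1$ there is $C\in(0,\infty)$ such that
$$\mathbb E\Big|\frac{|w_n|}{n}-\frac{d-2}{d}\Big|^m\sim C\,n^{-m\min\{1/2,\;2(1-a)\}}.$$
So the answer to Problem 2.1 is yes exactly when $p<(d+1)/(2d)$. The limit in Problem 2.3 is $\sigma\mathcal N$ in that range and $0$ otherwise, and Theorem 1 gives the correct normalisation.

Our general results concern a function $F:G\to\mathbb R$ in any of three settings.

* **(A)** $G$ is acylindrically hyperbolic, $S=S^{-1}$, and $F$ is the word length. This includes non-elementary hyperbolic groups, mapping class groups of closed surfaces of genus at least two, and $\mathrm{Out}(F_r)$ for $r\ge2$; see [13].
* **(B)** $G$ acts by isometries on a separable geodesic hyperbolic space $\mathcal X$, with two independent loxodromic elements. Here $S=S^{-1}$ and $F(g)=d_{\mathcal X}(o,go)$ for a base point $o$.
* **(C)** $G\subset GL_r(\mathbb R)$ with $r\ge2$, the semigroup generated by $S$ is strongly irreducible and proximal, and $F(g)=\log\|g\|$ (Euclidean operator norm).

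In each case $F$ is subadditive. Under $\mathbb P_\nu$, let $Z_n=s_1\cdots s_n$ have independent steps of law $\nu\in\mathcal M$. Its drift is
$$\ell(\nu)=\lim_n \tfrac1n\mathbb E_\nu F(Z_n)=\inf_n\tfrac1n\mathbb E_\nu F(Z_n).$$
By Lemma 6 below, $\sigma^2=\lim\frac1n\operatorname{Var}_\mu F(Z_n)$ exists and $\ell$ is $C^1$ near $\mu$. Define $v\in\mathbb R^S$ and $\tau\ge0$ by
$$D\ell(\mu)x=\langle v,x\rangle\ \ (x\in H),\qquad \langle v,\mu\rangle=0,\qquad \tau^2=\sum_s\mu(s)v_s^2.$$

**Theorem 2 (speed and averaging).** *In (A), (B) and (C), for every admissible $a$, we have $F(w_n)/n\to\ell(\mu)$ almost surely. Moreover,*
$$X_n:=F(w_n)-\sum_{i=0}^{n-1}\ell(\mu_i)\qquad\text{satisfies}\qquad X_n/\sqrt n\Rightarrow\sigma\mathcal N.$$
*If $a>1/2$, then $(X_n/\sqrt n,W)\Rightarrow(\sigma\mathcal N,W)$.*

Say that $\ell$ has *order* $k\ge1$ at $\mu$ if
$$\ell(\mu+x)=\ell(\mu)+P(x)+o(|x|^k)$$
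for a nonzero homogeneous polynomial $P$ of degree $k$ on $H$. Order one simply means $v\ne0$.

**Theorem 3 (phase diagram).** *In (A), (B) and (C), put $\Phi_n=F(w_n)-n\ell(\mu)$. In parts 1–3, suppose that $\ell$ has order $k$ at $\mu$, and put $a_c=1-\frac1{2k}$ and $\kappa=1-k(1-a)$.*

1. *Let $k=1$. If $a<1/2$, then $\Phi_n/\sqrt n\Rightarrow\big(\sigma^2+\frac{2a}{1-2a}\tau^2\big)^{1/2}\mathcal N$. If $a=1/2$, then $\Phi_n/\sqrt{n\log n}\Rightarrow\tau\mathcal N$.*
2. *Let $k\ge2$. If $a<a_c$, then $\Phi_n/\sqrt n\Rightarrow\sigma\mathcal N$. If $a=a_c$, then $\Phi_n/\sqrt n\Rightarrow\sigma\mathcal N+2a^kP(W)$.*
3. *If $a>a_c$, then $\Phi_n/n^\kappa\to a^kP(W)/\kappa$ almost surely and in every $L^m$. The limit is almost surely nonzero.*
4. *If $v=0$, then $\Phi_n/\sqrt n\Rightarrow\sigma\mathcal N$ for all $a<3/4$, with no assumption on the order.*

**Corollary 4 (hyperbolic groups).** *Consider the ERW on a non-elementary hyperbolic group, with any finite symmetric generating set and with $F$ the word length. Then $\sigma>0$ and $\ell$ has a finite order $k$ at $u$. Hence Theorem 3 gives the fluctuations for every $p<1$, with a phase transition at*
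$$p_c=1-\frac{d-1}{2kd}.$$
*If the unlabelled Cayley graph is edge-transitive, as for closed orientable surface groups with their standard generators, then $k\ge2$. The order can depend on the generating set.*

In (C), $\ell$ is analytic on $\mathcal M^\circ$ by a theorem of Peres [14], so it has a finite order unless it is constant. In (A) and (B) in general, the case $v=0$, $a\ge3/4$ of Theorem 3 requires the order as a hypothesis. Theorem 2 has no such restriction.

### Method

The starting point is an idea of Naganuma and Yura [12], who study an ERW on bipartite periodic lattices. They treat the step counts as an autonomous urn, whose effect on the position is modulated by the parity of time. The urn barely moves during two steps, so pairing consecutive steps cancels the oscillating part of the drift [12, Lemma 6.3]. Only the averaged drift and a martingale remain. In this way a superdiffusive mode of the urn can be invisible in the position.

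On a nonamenable group there is no period. We replace pairs of steps by blocks of length between $n^{1/2}$ and $n^{2/3}$, and freeze the urn on each block. The averaged drift is then $\ell(\mu_n)$. On a tree its linear part vanishes, which moves the transition from $a=1/2$ to $a=3/4$.

We also use the likelihood comparison with independent steps, applied to the planar ERW by Curien and Laulin [3]. Sections 2 and 3 adapt the deviation-inequality method of Mathieu and Sisto [9].

**Conventions.** Throughout, $m\ge2$ and $\varepsilon>0$ are arbitrary. Constants $C$ may depend on them and on the model. We often use the following consequence of Burkholder's inequality for martingale differences:
$$\Big\|\sum_j\eta_j\Big\|_m^2\le C\sum_j\|\eta_j\|_m^2.\tag{1}$$
Put $K=\max_{s\in S\cup S^{-1}}|F(s)|$. Multiplying on either side by a generator changes $F$ by at most $K$. In particular $|\ell|\le K$.

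## 2. Almost additivity

For a path $z_n=s_1\cdots s_n$, write $z_{j,n}=z_j^{-1}z_n$ and define the *defect*
$$\Psi_{j,n}(z)=F(z_j)+F(z_{j,n})-F(z_n)\in[0,2Kj].$$
For $U\subset\mathcal M$, call $z$ a *$U$-walk* if its steps are adapted to some filtration and the conditional law of each step lies in $U$ almost surely.

**Proposition 5.** *There is a closed ball $U\subset\mathcal M^\circ$ of positive radius, centred at $\mu$, such that $\|\Psi_{j,n}(z)\|_m\le Cn^\varepsilon$ for all $U$-walks $z$ and all $0\le j\le n$.*

### Proof in (A) and (B)

In (A), Osin's theorem [13, Theorem 1.2] provides a countable hyperbolic graph $\mathcal X$ on which $G$ acts non-elementarily and acylindrically. Thus for each $r$, if two points are sufficiently far apart, then only finitely many elements move both by at most $r$.

In both settings put $\rho(g,g')=d_{\mathcal X}(go,g'o)$ and $K_0=\max_s\rho(e,s)$. Write $(\cdot,\cdot)_o$ for the Gromov product and $\delta$ for a hyperbolicity constant.

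**Step 1: linear progress.** By Maher and Tiozzo [8, Theorems 1.1 and 1.2], the $\mu$-walk $Z_no$ has positive drift in $\mathcal X$ and converges to a boundary point with non-atomic law. An independent copy $Z'$ almost surely has a different limit, so $\sup_n(Z_no,Z'_no)_o<\infty$. For every $x\in\mathcal X$, hyperbolicity gives
$$\mathbb P\big((x,Z_no)_o\ge R\big)^2\le\mathbb P\big((Z_no,Z'_no)_o\ge R-\delta\big).$$
The right side tends to zero as $R\to\infty$, uniformly in $n$. Since $(x,Z_no)_o\le K_0n$, it follows that $\sup_x\mathbb E(x,Z_no)_o=o(n)$. Hence there is $N$ such that, for all $x$,
$$\mathbb E\big[d_{\mathcal X}(x,Z_No)-d_{\mathcal X}(x,o)\big]=\mathbb E\rho(e,Z_N)-2\,\mathbb E(x,Z_No)_o\ge2.$$
(A uniform drift condition of this kind is used in [16].)

If $U$ is small, the conditional law of any $N$ consecutive steps of a $U$-walk is close to $\mu^{\otimes N}$ in total variation. Taking $x=z_j^{-1}z_io$, we obtain
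$$\mathbb E\big[\rho(z_i,z_{j+N})-\rho(z_i,z_j)\mid\text{past up to }j\big]\ge1\qquad(i\le j).$$
Azuma's inequality now gives $c\in(0,1]$ with $\mathbb P(\rho(z_i,z_j)<c(j-i))\le Ce^{-c(j-i)}$. Let $T\ge1$ be the least number such that
$$\rho(z_i,z_j)\ge c|i-j|-T\qquad(0\le i,j\le n).\tag{2}$$
A union bound gives $\mathbb P(T>t)\le Cne^{-ct}$ for $t\ge1$, so $\|T\|_m\le C\log(n+1)$. It remains to show, deterministically, that $\Psi_{j,n}(z)\le CT$.

In (B), the map $t\mapsto z_{\lfloor Tt\rfloor}o$ is a quasi-geodesic in the $\delta$-hyperbolic space $(\mathcal X,d_{\mathcal X}/T)$, with constants depending only on $c$ and $K_0$. By the Morse lemma, every $z_jo$ lies within $CT$ of a geodesic from $o$ to $z_no$. This proves (B).

**Step 2: a divergence statement in (A).** We claim that for each $A\ge1$ there is $D$ with the following property.

> Let $\alpha,\alpha'$ be paths in the Cayley graph, and let $R\ge D$ be the $\rho$-distance between the endpoints of $\alpha$. Suppose that both paths have length at most $AR$, and that corresponding endpoints are within $\rho$-distance $R/10$. Then the paths come within word distance $D$ of each other.

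Let $\gamma:[0,R]\to\mathcal X$ be a geodesic joining the images of the endpoints of $\alpha$. For $x\in G$, let $\gamma(\pi(x))$ be a point of $\gamma$ nearest to $xo$. The standard projection estimate [8, Proposition 2.3] gives $\delta_1>0$, depending only on $\delta$, such that
$$|\pi(x)-\pi(y)|\ge\delta_1\ \Longrightarrow\ d_{\mathcal X}(xo,\gamma)+|\pi(x)-\pi(y)|\le\rho(x,y)+\delta_1.\tag{3}$$
In particular, $\pi$ changes by at most $K_1=K_0+\delta_1$ along an edge.

Put $h=K_1+\delta_1$ and $J=\lfloor R/(3h)\rfloor$. Both paths start with $\pi\le R/5$ and end with $\pi\ge4R/5$. For $0\le j\le J$, consider the first time at which each path has $\pi\ge R/3+jh$. The overshoot is at most $K_1$. Let $\Theta_j$ be the sum of these two passage times.

Let $M\ge1$ be an integer to be chosen, and take $R$ large enough that $J\ge2M$. The sequence $\Theta_j$ is nondecreasing, and $\Theta_J\le2AR\le12AhJ$. The quantities
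$$(\Theta_{j+1}-\Theta_j)+(\Theta_{j+M+1}-\Theta_{j+M})+\frac{\Theta_{j+M}-\Theta_j}{M},\qquad 0\le j<J-M,$$
sum to at most $3\Theta_J$. So one of them is at most $B=72Ah$. For that $j$, let $x,x'$ be the passage vertices of the two paths at level $j$, and let $xy,x'y'$ be those at level $j+M$. Then $|y|,|y'|\le BM$.

Apply (3) to each of these four vertices and the passage vertex of the same path at the next level. It shows that all four have images within $K_0B$ of $\gamma$. Therefore
$$\rho(x,x'),\ \rho(xy,x'y')\le r:=2K_0B+K_1.$$
By (3) again, $\rho(e,y)\ge(M-1)h$.

The number $r$ does not depend on $M$. By acylindricity, we may fix $M$ so that, whenever $\rho(e,y)\ge(M-1)h$, only finitely many elements move both $o$ and $yo$ by at most $2r$. The element $x^{-1}x'$ belongs to
$$E(y,y')=\{f\in G:\rho(e,f)\le r,\ \rho(y,fy')\le r\}.$$
If $f,f_0\in E(y,y')$, then $ff_0^{-1}$ moves both $o$ and $yo$ by at most $2r$. So $E(y,y')$ is finite. There are finitely many possible pairs $(y,y')$, and hence $|x^{-1}x'|$ is bounded in terms of $A$. This proves the claim.

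**Step 3: conclusion in (A).** Take $A=4/c$ and the corresponding $D$. If $z_n=e$, then $n\le T/c$ by (2), and we are done. Otherwise, take a word geodesic from $e$ to $z_n$. Call one of its vertices *close* if it lies within word distance $D$ of some $z_i$, and label it by such an $i$. Label the two endpoints $0$ and $n$.

Suppose two consecutive close vertices have labels $i,i'$ with $|i-i'|>C_1T$. If $C_1$ is large, then $|i-i'|\ge2D$, and (2) gives
$$R:=\rho(z_i,z_{i'})\ge\tfrac c2|i-i'|\ge\max\{D,\,10K_0(D+1)\}.$$
So the two close vertices are not adjacent. The part $\alpha'$ of the geodesic strictly between them has length at most $|i-i'|+2D\le AR$. Its endpoints are within $\rho$-distance $K_0(D+1)$ of $z_i$ and $z_{i'}$. Step 2, applied to $\alpha'$ and the part of $z$ from $z_i$ to $z_{i'}$, produces a close vertex on $\alpha'$. This is a contradiction.

Thus the labels pass from $0$ to $n$ in jumps of size at most $C_1T$. Every $z_j$ is therefore within $C_1T+D$ of the geodesic, and $\Psi_{j,n}(z)\le2(C_1T+D)$. ∎

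### Proof in (C)

For nonzero row vectors put $\operatorname{dist}(x,y)=|x\wedge y|/(|x||y|)$. Le Page's contraction theorem [1, Part A, Proposition V.2.3], applied to the transposed matrices, gives $\theta\in(0,1]$ and $N$ with
$$\mathbb E_\mu\operatorname{dist}(xZ_N,yZ_N)^\theta\le\tfrac14\operatorname{dist}(x,y)^\theta\qquad\text{for all }x,y.$$
Choose $U$ so that $\nu\le2^{1/N}\mu$ for all $\nu\in U$. The same inequality then holds conditionally for $U$-walks, with $\frac12$ in place of $\frac14$. Since $\operatorname{dist}\le1$, the norm $\|\operatorname{dist}(xz_i,yz_i)\|_m$ decays exponentially in $i$, uniformly in $x,y$.

The functions $x\mapsto\log(|xs|/|x|)$ are Lipschitz for $\operatorname{dist}$. So for unit vectors $x,y$,
$$\big|\log|xz_n|-\log|yz_n|\big|\le C\sum_{i<n}\operatorname{dist}(xz_i,yz_i),$$
and the right side is bounded in $L^m$. Letting $y$ run over an orthonormal basis shows that $\log\|z_n\|-\log|xz_n|$ is bounded in $L^m$, uniformly in $x$, $n$ and the $U$-walk.

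Now condition on the past up to time $j$. Choose a unit vector $x_0$ with $|x_0z_j|=\|z_j\|$, and put $x=x_0z_j/\|z_j\|$. Then $\Psi_{j,n}(z)\le\log\|z_{j,n}\|-\log|xz_{j,n}|$, and the preceding bound applies. ∎

## 3. Walks without memory

Fix $U$ as in Proposition 5. Put $\bar F_n(\nu)=\mathbb E_\nu F(Z_n)$ and $N_n=\sum_{i\le n}\mathbf e_{s_i}$.

**Lemma 6.** *The following hold, uniformly in $\nu\in U$.*

1. *$|\bar F_n(\nu)-n\ell(\nu)|\le Cn^\varepsilon$ and $\|F(Z_n)-n\ell(\nu)\|_{L^m(\mathbb P_\nu)}\le C\sqrt n$.*
2. *The covariance matrix of $n^{-1/2}(F(Z_n),N_n)$ converges to a continuous function of $\nu$.*
3. *The drift $\ell$ is Lipschitz on $U$ and $C^1$ in its interior, and $\mu(s)v_s=\lim\frac1n\operatorname{Cov}_\mu(F(Z_n),N_n(s))$.*
4. *For $1\le\beta<2$ and $\mu+x\in\mathcal M$, we have $|\ell(\mu+x)-\ell(\mu)-\langle v,x\rangle|\le C_\beta|x|^\beta$.*

*Proof.* We use an elementary fact. Suppose that $|b_{i+j}-b_i-b_j|\le C(i+j)^\theta$ with $0<\theta<1$. By telescoping, $B(n)=\lim_r2^{-r}b_{2^rn}$ exists and $|B(n)-b_n|\le C'n^\theta$. The function $B$ is additive, so $|b_n-nB(1)|\le C'n^\theta$.

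(1) The first bound follows from this fact and Proposition 5. For the second, bisect $[0,n]$ repeatedly into unit intervals. Then $F(Z_n)$ equals $\sum_iF(s_i)$ minus the defects of all the bisections. At depth $r$ there are at most $2^r$ defects. They are independent, and each has $L^m$ norm at most $C(n2^{-r})^{1/4}$. By (1),
$$\|F(Z_n)-\bar F_n(\nu)\|_m\le C\sqrt n+C\sum_{2^r\le n}2^{r/2}(n2^{-r})^{1/4}\le C\sqrt n.$$

(2) Let $\Sigma_n(\nu)$ be the covariance matrix of $(F(Z_n),N_n)$. It is a polynomial in $\nu$. Part 1, Proposition 5 and Cauchy–Schwarz give $|\Sigma_{i+j}-\Sigma_i-\Sigma_j|\le C(i+j)^{3/4}$. So $\Sigma_n/n$ converges uniformly.

(3) For $x\in H$, differentiating the product measure gives
$$D\bar F_n(\nu)x=\sum_s\frac{x_s}{\nu(s)}\operatorname{Cov}_\nu(F(Z_n),N_n(s)).$$
Thus both $\bar F_n/n$ and its derivative converge uniformly on $U$. The covariances sum to zero over $s$, which matches the normalisation of $v$.

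(4) Since $\ell$ is bounded, we may assume $\mu+x\in U$. Put $\psi_r(\nu)=\mathbb E_\nu\Psi_{2^r,2^{r+1}}(Z)$, so that
$$\ell=\bar F_1-\sum_{r\ge0}2^{-r-1}\psi_r.$$
The variables $\omega_i=x_{s_i}/\nu(s_i)$ are independent, centred and $O(|x|)$. The first two derivatives of $\psi_r$ in direction $x$ are $\mathbb E_\nu[\Psi\sum_i\omega_i]$ and $2\mathbb E_\nu[\Psi\sum_{i<j}\omega_i\omega_j]$. By orthogonality and Cauchy–Schwarz, they are bounded by $C2^{r\varepsilon}t$ and $C2^{r\varepsilon}t^2$, where $t=2^{r/2}|x|$.

The first-order Taylor remainder of $\psi_r$ is therefore at most $C2^{r\varepsilon}\min(t,t^2)\le C2^{r(\varepsilon+\beta/2)}|x|^\beta$. Choose $\varepsilon<1-\beta/2$ and sum over $r$. ∎

## 4. Freezing the urn: proof of Theorem 2

### Urn estimates

The vectors $\xi_i=\mathbf e_{g_i}-\mu_{i-1}$ are bounded martingale differences, and $Y_{n+1}=(1+a/n)Y_n+\xi_{n+1}$. Put $\gamma_n=\prod_{1\le j<n}(1+a/j)\sim n^a/\Gamma(1+a)$. Then
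$$Y_n=\sum_{i\le n}\frac{\gamma_n}{\gamma_i}\xi_i,\qquad \|Y_n\|_m^2\le CV_n,\qquad V_n:=\sum_{i\le n}\frac{\gamma_n^2}{\gamma_i^2}.\tag{4}$$
Here $V_n\sim n/(1-2a)$ for $a<1/2$, $V_n\sim n\log n$ for $a=1/2$, and $V_n=O(n^{2a})$ for $a>1/2$. In the last case the martingale $Y_n/\gamma_n$ is bounded in every $L^m$. So $n^{-a}Y_n\to W$ almost surely and in every $L^m$.

Set
$$b=\max\{a,\tfrac23\},\qquad\lambda=1-\tfrac b2\in(\tfrac12,\tfrac23].$$
By (4), $\|Y_n/n\|_m\le Cn^{b-1}$ for every $m$. Hence $\mu_n\to\mu$ almost surely, and
$$\mathbb P(\mu_n\notin U)=O(n^{-r})\quad\text{for every }r.\tag{5}$$
We also have
$$\mu_{n+1}-\mu_n=\frac a{n+1}\Big(\xi_{n+1}-(1-a)\frac{Y_n}n\Big).$$
Summing this identity and using (1), we find for $0\le i\le t^\lambda$ that
$$|\mu_{t+i}-\mu_t|\le Ct^{-1/3},\qquad\|\mu_{t+i}-\mu_t\|_m\le C\big(t^{\lambda/2-1}+t^{\lambda+b-2}\big)\le Ct^{-\lambda}.\tag{6}$$

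Proposition 5 extends to the reinforced walk:
$$\|\Psi_{j,n}(w)\|_m\le Cn^\varepsilon\qquad(0\le j\le n).\tag{7}$$
Indeed, let $r=\lceil n^\varepsilon\rceil$. If $j\le r$, the defect is at most $2Kr$. Otherwise, deleting the first $r$ steps changes it by at most $2Kr$. Modify the remaining walk by switching to independent $\mu$-steps as soon as $\mu_i\notin U$. The result is a $U$-walk. By (5), a switch occurs with probability $O(n^{-m})$. Since every defect is at most $2Kn$, (7) follows.

### One block

Let $1\le L\le t^\lambda$, and let $h$ be a function of $g_1,\dots,g_{t+L}$. Write $\mathbb E_t^*h$ for its conditional expectation given $\mathcal F_t$ when $g_{t+1},\dots,g_{t+L}$ are replaced by independent steps of law $\mu_t$. Let $I_t$ be the indicator of $\{\mu_t\in U\}$.

**Lemma 7.** *There is $t_0$ such that, for $t\ge t_0$ and on $\{I_t=1\}$,*
$$\mathbb E[\,|h|\mid\mathcal F_t]\le C(\mathbb E_t^*h^2)^{1/2},\qquad\big|\mathbb E[h\mid\mathcal F_t]-\mathbb E_t^*h\big|\le\chi\,(\mathbb E_t^*h^2)^{1/2}.$$
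*Here $\chi$ is $\mathcal F_t$-measurable, does not depend on $h$, and satisfies $\|\chi\|_m\le Ct^{-\lambda/2}$.*

*Proof.* Work on $\{I_t=1\}$. For large $t$, the first bound in (6) shows that all entries of $\mu_t,\dots,\mu_{t+L}$ are bounded below by a positive constant. Put
$$\Lambda_i=\prod_{j=0}^{i-1}\frac{\mu_t(g_{t+j+1})}{\mu_{t+j}(g_{t+j+1})},\qquad\text{so that}\qquad\mathbb E_t^*h=\mathbb E[\Lambda_Lh\mid\mathcal F_t].$$
Each factor has conditional mean one, and differs from one by at most $C|\mu_{t+j}-\mu_t|\le Ct^{-1/3}$. For every real $r$ and $i\le L$, Taylor's formula gives
$$\mathbb E[\Lambda_i^r\mid\mathcal F_t]\le(1+C_rt^{-2/3})^i\le C_r'.$$
By (1), Hölder's inequality and (6),
$$\|I_t(\Lambda_L-1)\|_m^2\le C\sum_{j<L}\|I_t\Lambda_j\|_{2m}^2\,\|\mu_{t+j}-\mu_t\|_{2m}^2\le Ct^{-\lambda}.$$
Both assertions now follow from Cauchy–Schwarz, with $\chi^2=I_t\,\mathbb E[(\Lambda_L-1)^2/\Lambda_L\mid\mathcal F_t]$. The bound on $\chi$ follows from the last two displays by the inequalities of Jensen and Hölder. ∎

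### The martingale approximation

Starting from $t_0$, put $L_j=\lfloor t_j^\lambda\rfloor$, $t_{j+1}=t_j+L_j$ and $\mathcal G_j=\mathcal F_{t_j}$. Define $J=J(n)$ by $t_J\le n<t_{J+1}$. Then $J\le Cn^{1-\lambda}$ and $\sum_{j<J}L_j\sim n$. Set
$$f_j=I_{t_j}\big(F(w_{t_j,t_{j+1}})-L_j\ell(\mu_{t_j})\big),\qquad\eta_j=f_j-\mathbb E[f_j\mid\mathcal G_j],\qquad\zeta_j=\sum_{t_j<i\le t_{j+1}}\langle v,\xi_i\rangle.$$
Lemmas 6 and 7, together with (1), give
$$\|f_j\|_m,\ \|\eta_j\|_m,\ \|\zeta_j\|_m\le C\sqrt{L_j},\qquad\|\mathbb E[f_j\mid\mathcal G_j]\|_m\le Ct_j^\varepsilon.\tag{8}$$

We have $F(w_{t_{j+1}})-F(w_{t_j})=F(w_{t_j,t_{j+1}})-\Psi_{t_j,t_{j+1}}(w)$. Since $\ell$ is bounded on $\mathcal M$ and Lipschitz on $U$, (5) and (6) give
$$\Big\|\sum_{t_j\le i<t_{j+1}}\ell(\mu_i)-L_j\ell(\mu_{t_j})\Big\|_m\le C.$$
By (5), the event $\{I_{t_j}=0\}$ also contributes $O(1)$ in $L^m$. Together with (7) and (8), this shows that $\|X_{t_{j+1}}-X_{t_j}-\eta_j\|_m\le Ct_j^\varepsilon$. The same estimates bound the last, incomplete block: $\|X_n-X_{t_J}\|_m\le Cn^{\lambda/2}$. Hence, for small $\varepsilon$,
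$$\Big\|X_n-\sum_{j<J}\eta_j\Big\|_m\le C\big(n^{1-\lambda+\varepsilon}+n^{\lambda/2}\big)=o(\sqrt n).\tag{9}$$

Next we claim that, in $L^1$ as $j\to\infty$,
$$\frac{\mathbb E[\eta_j^2\mid\mathcal G_j]}{L_j}\to\sigma^2,\qquad\frac{\mathbb E[\eta_j\zeta_j\mid\mathcal G_j]}{L_j}\to\tau^2,\qquad\frac{\mathbb E[\zeta_j^2\mid\mathcal G_j]}{L_j}\to\tau^2.\tag{10}$$
By (8), we may replace $\eta_j$ by $f_j$. By (5) and (6), we may replace $\zeta_j$ by
$$\zeta_j^*=I_{t_j}\sum_{t_j<i\le t_{j+1}}\langle v,\mathbf e_{g_i}-\mu_{t_j}\rangle.$$
Lemma 7, applied to $f_j^2$, $f_j\zeta_j^*$ and $(\zeta_j^*)^2$, lets us replace the conditional expectations by $\mathbb E^*_{t_j}$, at a cost of $o(L_j)$ in $L^1$. Now (10) follows from Lemma 6 and $\mu_{t_j}\to\mu$, by bounded convergence.

### Conclusion of the proof

We use the martingale central limit theorem in the following form [7, Corollary 3.1]. If the conditional variances of a martingale difference array sum to a constant $s^2$ in probability, and the sum of the fourth moments tends to zero, then the row sums converge in law to $s\mathcal N$.

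By (8), $\sum_{j<J}\mathbb E\eta_j^4\le Cn^{1+\lambda}=o(n^2)$. So (9) and (10) show that $X_n/\sqrt n\to\sigma\mathcal N$ in law. By (1), (8) and (9), $\|X_n\|_m\le C\sqrt n$ for every $m$. Borel–Cantelli then gives
$$X_n=o(n^{1/2+\varepsilon})\quad\text{almost surely}.\tag{11}$$
Since $\ell(\mu_n)\to\ell(\mu)$ almost surely, the law of large numbers follows.

Finally, let $E\in\mathcal G_{j_0}$ have positive probability. After discarding the first $j_0$ blocks, the same argument proves the central limit theorem under $\mathbb P(\cdot\mid E)$. Thus $X_n/\sqrt n$ is asymptotically independent of each finite $\sigma$-field $\mathcal G_{j_0}$. Since $W$ is an almost sure limit of $\mathcal G_j$-measurable vectors, the joint convergence follows. ∎

## 5. Proof of Theorem 3

We first show that the limits do not vanish. The proof uses the tree decomposition of urn limits, as in [2].

**Lemma 8.** *If $a>1/2$ and $P$ is a nonzero homogeneous polynomial on $H$, then $P(W)\ne0$ almost surely.*

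*Proof.* Let $\mathcal L_s$ be the law of $W$ given $g_1=s$. Its mean is $(\mathbf e_s-\mu)/\Gamma(1+a)$. These means span $H$, so the union of the supports of the $\mathcal L_s$ contains a basis of $H$.

Fix $n$. Assign each time to the family of the first index $i\le n$ reached by following recalled indices backwards. The family sizes form a standard Pólya urn with $n$ colours. Their limiting proportions $(D_1,\dots,D_n)$ are uniform on the simplex.

Given the family that receives a new member, the recalled index is uniform within that family. So, given $\mathcal F_n$, the step sequences of the families are independent of each other and of this urn. The $i$-th one is a copy of the reinforced sequence started from $g_i$. Therefore
$$W=\sum_{i\le n}D_i^aW_i,$$
where the $W_i$ are conditionally independent with laws $\mathcal L_{g_i}$, and are independent of $(D_i)$.

Every $s$ occurs infinitely often among the $g_i$, and a small perturbation of a basis is a basis. Hence the probability that $W_1,\dots,W_n$ span $H$ tends to one.

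Represent $D_i$ as $E_i/\sum_jE_j$, with independent standard exponential variables $E_j$. By homogeneity, $P(W)=0$ exactly when $P(\sum_iE_i^aW_i)=0$. Given spanning vectors $W_i$, the vector $\sum_iE_i^aW_i$ has a density on $H$, so this event has probability zero. Letting $n\to\infty$ finishes the proof. ∎

Write
$$\Phi_n=X_n+R_n,\qquad R_n=\sum_{i<n}\big(\ell(\mu_i)-\ell(\mu)\big).$$

**Part 2 with $a<a_c$, and part 4.** In both cases there is $\beta$ with $\beta(1-\max\{a,\frac12\})>\frac12$ and $|\ell(\mu+x)-\ell(\mu)|\le C|x|^\beta$. For part 2, take $\beta=k$. For part 4, take $\beta$ close to $2$ in Lemma 6(4). By (4),
$$\|R_n\|_m\le C\sum_{1\le i<n}\big(\sqrt{V_i}/i\big)^\beta=o(\sqrt n).$$
Theorem 2 gives the result.

**Part 2 with $a=a_c$, and part 3.** Here $a>1/2$, so $i^{1-a}(\mu_i-\mu)\to aW$. It follows that
$$i^{k(1-a)}\big(\ell(\mu_i)-\ell(\mu)\big)\to a^kP(W)\quad\text{almost surely}.$$
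The left side is bounded in absolute value by $C|i^{-a}Y_i|^k$, so the convergence also holds in every $L^m$. Summing gives $R_n/n^\kappa\to a^kP(W)/\kappa$ in both senses.

If $a=a_c$, then $\kappa=1/2$, and we apply the joint convergence in Theorem 2. If $a>a_c$, then $\kappa>1/2$. So $X_n/n^\kappa\to0$ in every $L^m$, and almost surely by (11). Lemma 8 shows that the limit is nonzero.

**Part 1.** Here $a\le1/2$, and $V_n/n$ is bounded below by a positive constant. By (4), $\|R_n\|_m\le C\sum_{1\le i<n}\sqrt{V_i}/i\le C\sqrt{V_n}$. So $\Phi_n/\sqrt{V_n}$ is bounded in every $L^m$.

Note that $\sum_{i<n}(\mu_i-\mu)=Y_n-\sum_{i\le n}\xi_i$. By Lemma 6(4) with $\beta=3/2$,
$$R_n=\sum_{i\le n}\Big(\frac{\gamma_n}{\gamma_i}-1\Big)\langle v,\xi_i\rangle+o(\sqrt n)\quad\text{in }L^2.$$
Put $\theta_j=\gamma_n/\gamma_{t_j}$. As $j\to\infty$, we have $\gamma_i/\gamma_{t_j}\to1$ uniformly over $i$ in block $j$. Also $\sum_i\gamma_i^{-2}=\infty$. By orthogonality of the $\xi_i$, replacing $\gamma_n/\gamma_i$ by $\theta_j$ on block $j$ costs $o(\sqrt{V_n})$ in $L^2$. So does dropping the terms with $i\le t_0$ or $i>t_J$. With (9), this gives
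$$\Phi_n=\sum_{j<J}\big(\eta_j+(\theta_j-1)\zeta_j\big)+o(\sqrt{V_n})\quad\text{in }L^2.$$

We have $\sum_{j<J}L_j\theta_j^2\sim V_n$ and
$$\max_{j<J}L_j(1+\theta_j^2)\le Cn^{\max\{\lambda,2a\}}=o(V_n).$$
By (8), the fourth moments of the summands therefore add up to $o(V_n^2)$. By (10), their conditional variances add up to
$$\sum_{j<J}L_j\big(\sigma^2+2(\theta_j-1)\tau^2+(\theta_j-1)^2\tau^2\big)+o(V_n)=(\sigma^2-\tau^2)n+\tau^2V_n+o(V_n)$$
in $L^1$. The martingale central limit theorem and the asymptotics of $V_n$ complete the proof. ∎

The limits in part 1 are nondegenerate. Indeed $\tau>0$, and (10) with Cauchy–Schwarz gives $\sigma^2\ge\tau^2$.

## 6. Trees: proof of Theorem 1

We are in setting (B), with $\mathcal X$ the tree and $\mu=u$. For simple random walk, the distance increases with probability $(d-1)/d$ except at the root, which is visited finitely often. So $\ell(u)=(d-2)/d$ and $\sigma^2=4(d-1)/d^2$. We claim that
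$$\ell(u+x)=\ell(u)+Q(x)+O(|x|^3).\tag{12}$$

We use the classical first-passage equations of Dynkin and Malyutov [4]. Write $\bar s=s^{-1}$, $q=d-1$ and $\nu=u+x$. Let $y_s$ be the probability that the $\nu$-walk ever visits $s$.

The function $y_s$ is a power series in $\nu$ with nonnegative coefficients. At $u$, its part of degree $n$ is at most $(2\sqrt q/d)^n$, by Kesten's formula for the spectral radius [6]. Since $2\sqrt q<d$, the function $y_s$ is analytic near $u$. For the same reason, the $\nu$-walk is transient near $u$. Gambler's ruin gives $y_s(u)=1/q$.

By transience, the first letter of the reduced word $Z_n$ is eventually constant. Let $\pi_s$ be the probability that this limiting letter is $s$. The Markov property gives
$$y_s=\nu(s)+y_s\sum_{t\ne s}\nu(t)y_{\bar t},\qquad\pi_s=y_s(1-\pi_{\bar s}).\tag{13}$$
Hence $\pi_s=y_s(1-y_{\bar s})/(1-y_sy_{\bar s})$ is analytic near $u$, with $\pi_s(u)=1/d$.

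Left multiplication by $s$ shortens a reduced word exactly when the word begins with $\bar s$. So $\bar F_{n+1}(\nu)-\bar F_n(\nu)\to1-2\sum_s\nu(s)\pi_{\bar s}$. Since $\sum_s\pi_s=1$ and $\sum_sx_s=0$, we obtain
$$\ell(u+x)=\frac{d-2}d-2\sum_sx_s\Big(\pi_{\bar s}-\frac1d\Big).\tag{14}$$

Let a dot denote the derivative at $u$ in direction $x$. Differentiating (13) gives
$$q^2\dot y_s+\dot y_{\bar s}-\sum_t\dot y_t=\frac{d(q^2-1)}q\,x_s,\qquad\dot\pi_s+\frac1q\dot\pi_{\bar s}=\frac qd\,\dot y_s.$$
Summing the first equation over $s$ gives $(q^2-q)\sum_t\dot y_t=0$, so $\sum_t\dot y_t=0$. Separating the parts that are even and odd under $s\mapsto\bar s$, we find
$$\dot y^\pm=\frac{d(q^2-1)}{q(q^2\pm1)}\,x^\pm,\qquad\dot\pi^+=\frac{q(q-1)}{q^2+1}\,x^+,\qquad\dot\pi^-=\frac q{q-1}\,x^-.$$
The quadratic term in (14) is $-2\langle x^+,\dot\pi^+\rangle+2\langle x^-,\dot\pi^-\rangle=Q(x)$. This proves (12).

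The form $Q$ is nondegenerate on $H$, so $\ell$ has order two. Thus $a_c=3/4$, which corresponds to $p=p_*$. Parts 1–3 now follow from Theorem 3, with $\kappa=2a-1$ and $2a_c^2=9/8$.

For the last assertion, note that the law of $W$ depends only on $d$ and $p$. It is invariant under permutations of $S$, and $W\neq0$ by Lemma 8. So $\mathbb E[WW^{\mathsf T}]$ equals $c(d,p)>0$ times the orthogonal projection onto $H$. The odd subspace of $H$ has dimension $d_1$, and therefore
$$\mathbb EQ(W)=c(d,p)\Big(\frac{2q}{q-1}\,d_1-\frac{2q(q-1)}{q^2+1}\,(d-1-d_1)\Big).$$
This is strictly increasing in $d_1$, so the limit laws have different means. ∎

## 7. Hyperbolic groups: proof of Corollary 4

For the word metric on a non-elementary hyperbolic group, Gouëzel [5, Theorems 1.1 and 1.5] proved that $\ell$ is analytic on $\mathcal M^\circ$ and that $\sigma>0$.

As an infimum of polynomials, $\ell$ is upper semicontinuous on $\mathcal M$. It vanishes at $(\mathbf e_s+\mathbf e_{s^{-1}})/2$, while $\ell(u)>0$ by nonamenability. So $\ell$ is not constant on the connected set $\mathcal M^\circ$. By analyticity, it has a finite order at $u$. The equation $a=1-\frac1{2k}$ gives the stated value of $p_c$.

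Suppose that the Cayley graph is edge-transitive. The quantity $\mathbb E_u[\,|Z_n|\mid s_i=s]$ is the expected distance between the endpoints of two independent simple random walks, of lengths $i-1$ and $n-i$, started at $e$ and $s$. Its sum over $i$ is symmetric in the two starting points, and is invariant under graph automorphisms. So this sum does not depend on $s$. Hence $\operatorname{Cov}_u(|Z_n|,N_n(s))$ does not depend on $s$ either. These covariances sum to zero, so they all vanish. By Lemma 6(3), $v=0$, and thus $k\ge2$.

Finally, take $G=F_2\times\mathbb Z_2$, and let $S_0$ be the standard symmetric generating set of $F_2$. For both generating sets below, the word length differs by at most two from the length of the projection to $F_2$.

* Let $S=(S_0\times\{0\})\cup\{(e,1)\}$. The law with mass $t$ at $(e,1)$ and equal masses elsewhere has drift $(1-t)/2$. So $k=1$.
* Let $S=S_0\times\mathbb Z_2$. The drift of any law equals the drift of its marginal on $S_0$. So $k=2$ by (12). ∎
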